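\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Optimality of spherical codes]{Optimality of spherical codes via\\ elementary matrix inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn, de Laat, and Leijenhorst proved that seven spherical codes are optimal by computing exact solutions of semidefinite programs. For six of these codes we give proofs that can be checked by hand, and we recover their uniqueness statements. The proofs cover two whole families: the spectral embeddings of triangle-free strongly regular graphs, and the Kerdock spherical codes in every dimension $4^k$ with $k\ge3$. In particular, the binary Kerdock codes of these lengths are all optimal. We do not reprove the results on the seventh code, which has $288$ points in $\R^{16}$. For that code we obtain optimality and uniqueness only among spherical $4$-designs, and we do not obtain universal optimality.
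\end{abstract}

\maketitle

\section{Introduction}

How far apart can $N$ points on the unit sphere $S^{n-1}\subseteq\R^n$ be kept? A finite set $\cC\subseteq S^{n-1}$ is called a \emph{spherical code}, and its \emph{maximal inner product} is the largest value of $\ip xy$ for distinct $x,y\in\cC$. The code is \emph{optimal} if no code of the same size and dimension has a smaller maximal inner product.

Above three dimensions and beyond $2n$ points, most proofs of optimality come from linear programming bounds \cite{DGS77,L92}. Bachoc and Vallentin strengthened these to three-point semidefinite programming bounds \cite{BV08} and used them to settle the case of ten points in $\R^4$ \cite{BV09}. Cohn, de Laat, and Leijenhorst then found seven more sharp cases, shown in Table~\ref{table:codes}. Their main result \cite[Theorem~1.1]{CdLL24} states that all seven codes are optimal, that the five of dimension at most $64$ are unique, and that the one in $\R^{16}$ is universally optimal. Its proof consists of a separate computer-generated certificate for each case. In dimension $1024$, the certificate involves polynomials of degree up to $36$ in three variables.

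\begin{table}[ht]
\caption{The seven codes of \cite{CdLL24}, with $N$ points in $\R^n$ and maximal inner product $t$.}
\label{table:codes}
\begin{tabular}{rrlll}
\toprule
$n$ & $N$ & $t$ & Name & What is proved here\\
\midrule
$20$ & $56$ & $1/15$ & Gewirtz & optimal and unique\\
$21$ & $50$ & $1/21$ & Hoffman-Singleton & optimal and unique\\
$21$ & $77$ & $1/12$ & $M_{22}$ & optimal and unique\\
$64$ & $4224$ & $1/8$ & Kerdock & optimal and unique\\
$256$ & $66048$ & $1/16$ & Kerdock & optimal\\
$1024$ & $1050624$ & $1/32$ & Kerdock & optimal\\
$16$ & $288$ & $1/4$ & Nordstrom-Robinson & only Proposition~\ref{prop:sixteen}\\
\bottomrule
\end{tabular}
\end{table}

In this paper we prove the following part of their theorem without semidefinite programming.

\begin{theorem}\label{theorem:main}
The first six codes in Table~\ref{table:codes} are optimal. For the first four, every optimal code of the same size and dimension is isometric to the one listed.
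\end{theorem}

The optimality proofs need no computer. For uniqueness we quote the same classifications of graphs and binary codes as \cite{CdLL24}. Theorem~\ref{theorem:main} comes from two general results, which we describe next.

\subsection{Triangle-free strongly regular graphs}

A $k$-regular graph on $N$ vertices, neither complete nor empty, is \emph{strongly regular with parameters $(N,k,0,\mu)$} if it has no triangles and any two distinct nonadjacent vertices have exactly $\mu$ common neighbors. Its \emph{spectral embedding} is obtained by projecting the standard basis of $\R^N$ to the eigenspace of the least adjacency eigenvalue and rescaling to unit length. The first three codes in Table~\ref{table:codes} arise in this way from the parameters $(56,10,0,2)$, $(50,7,0,1)$, and $(77,16,0,4)$.

\begin{theorem}\label{theorem:graphs}
Let $\Gamma$ be a connected, triangle-free strongly regular graph that is neither complete bipartite nor a $5$-cycle. Then its spectral embedding is optimal. Every optimal code of the same size and dimension is isometric to the spectral embedding of a strongly regular graph with the same parameters.
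\end{theorem}

The proof turns a code into a matrix with nonnegative entries and examines the trace of its cube. Nasz\'odi and Polyanskii \cite{NP19} used a similar nonnegative matrix to reprove Rankin's bound, and the comparison of $\tr A$ with $\tr A^3$ appears in Rosenfeld's work on almost orthogonal lines \cite{R91}.

\subsection{Kerdock codes}

For $n=4^k$, Kerdock \cite{K72} constructed a binary code of length $n$ with $n^2$ words and minimal distance $(n-\sqrt n)/2$. Write its words as vectors with entries $\pm1/\sqrt n$ and adjoin the vectors $\pm e_1,\dots,\pm e_n$. The result is the \emph{Kerdock spherical code}, with $n(n+2)$ points and maximal inner product $1/\sqrt n$. Levenshtein \cite{L82} showed that it is optimal among antipodal codes, so the difficulty is to prove that a competitor must be antipodal.

A \emph{cross polytope} is an orthonormal basis together with its negative. Two cross polytopes in $\R^n$ are \emph{unbiased} if all inner products between them are $\pm1/\sqrt n$.

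\begin{theorem}\label{theorem:kerdock}
Let $n\ge64$. A code in $S^{n-1}$ with maximal inner product at most $1/\sqrt n$ has at most $n(n+2)$ points. If it has that many, then it is a union of $n/2+1$ mutually unbiased cross polytopes.
\end{theorem}

Such a union has maximal inner product exactly $1/\sqrt n$, so the Kerdock spherical codes are optimal for all $k\ge3$. The construction above applies to any binary code with minimal distance at least $(n-\sqrt n)/2$, and hence no such code has more than $n^2$ words when $n\ge64$. For $k\le5$ these statements about Kerdock codes are in \cite{CdLL24}. We know of no earlier proof for larger $k$. Conjectures~1.2 and~1.3 of that paper predict optimality for both families. They also predict that three-point bounds are sharp, which we do not address.

The proof starts from a Welch-type rank inequality \cite{W74} and a cubic polynomial of the kind used by Levenshtein \cite{L92}. Treating nearly antipodal points separately is an idea of Musin \cite{M08} and Pfender \cite{P07}, and we use an inequality from the latter paper. Balla \cite{B23} has also combined the rank inequality with estimates for negative inner products, for codes with slightly more than $2n$ points. Our additional step is to match nearly antipodal points into pairs and average over each pair.

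\subsection{Universal optimality}

Theorem~\ref{theorem:main} falls short of the full theorem of \cite{CdLL24}. Our estimates are too weak in dimension $16$, and they do not concern energy minimization in the sense of \cite{CK07}. The optimality, uniqueness, and universal optimality of the $288$-point code therefore still depend on the computations in \cite{CdLL24}.

\subsection{Organization of the paper}

Sections~\ref{sec:graphs} and~\ref{sec:kerdock} prove Theorems~\ref{theorem:graphs} and~\ref{theorem:kerdock} and are independent of each other. Section~\ref{sec:uniqueness} finishes the proof of Theorem~\ref{theorem:main}, and Section~\ref{sec:sixteen} gives the partial result in $\R^{16}$. Appendix~\ref{app:estimates} checks two elementary estimates.

\section{Optimality for strongly regular graphs}\label{sec:graphs}

Let $\Gamma$ be as in Theorem~\ref{theorem:graphs}, with parameters $(N,k,0,\mu)$ and adjacency matrix $A_\Gamma$. We use the following standard facts \cite[Chapter~1]{BvM22}. The matrix $A_\Gamma$ has eigenvalues $k>r>s$, with multiplicities $1$, $m$, and $n$, and
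\[
r+s=-\mu,\qquad rs=\mu-k,\qquad (k-r)(k-s)=\mu N.
\]
Since $\Gamma$ is connected and not complete bipartite, $0<\mu<k$. The eigenvalues are integers except for conference graphs, and the only triangle-free conference graph is the $5$-cycle. Thus $1\le r<-s$, and $k+r=-(1+r)s\ge-2s$. It follows that
\begin{equation}\label{eq:krs}
k^2+kr+r^2>\tfrac34(k+r)^2\ge3s^2.
\end{equation}

Let $J$ be the all-ones matrix, and set
\[
B=rI+\frac{k-r}{N}J\qquad\text{and}\qquad\delta=r+\frac{k-r}{N}.
\]
The matrix $B-A_\Gamma$ has diagonal entries $\delta$, and it is $r-s$ times the projection to the $s$-eigenspace. The spectral embedding therefore lies in $S^{n-1}$, has Gram matrix $(B-A_\Gamma)/\delta$, and has maximal inner product $\beta=(k-r)/(N\delta)$.

\begin{proof}[Proof of Theorem~\ref{theorem:graphs}]
Let $G$ be the Gram matrix of an $N$-point code in $S^{n-1}$ with maximal inner product at most $\beta$, and let $A=B-\delta G$. Then $A$ has zero diagonal and nonnegative entries, so $\tr A=0$ and $\tr A^3\ge0$.

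Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $A$. Since $B-A$ is positive semidefinite, $\lambda_1\le k$ and $\lambda_2\le r$. The matrices $A$ and $B$ agree on $\ker G$, which has dimension at least $N-n=m+1$, so $\lambda_{m+1}\ge r$. Hence
\[
r\le\lambda_1\le k,\qquad \lambda_2=\dots=\lambda_{m+1}=r,
\]
and the last $n$ eigenvalues are at most $r$.

Consider the polynomial
\[
p(x)=(x-s)^2(x+2s)=x^3-3s^2x+2s^3.
\]
For $x\le r$ we have $p(x)\le0$, with equality only at $s$. On $[r,k]$ the polynomial is convex, and $p(r)<p(k)$ by \eqref{eq:krs}, so its maximum there is attained only at $k$. Therefore
\[
2s^3N\le\tr A^3+2s^3N=\tr p(A)\le p(k)+mp(r)=\tr p(A_\Gamma)=2s^3N,
\]
where the last step uses that $\Gamma$ has no triangles.

Equality holds throughout, so $\tr A^3=0$ and $A$ has the same spectrum as $A_\Gamma$. A unit eigenvector $v$ of $A$ with eigenvalue $k$ satisfies $v^{\sf T}Bv\ge k$, which forces $v$ to be constant. Thus $(A-rI)(A-sI)=\mu J$, and so
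\[
(A^2)_{xy}+\mu A_{xy}=\mu\qquad\text{for }x\ne y.
\]
If $A_{xy}>0$, then $\tr A^3=0$ gives $(A^2)_{xy}=0$, and hence $A_{xy}=1$. So $A$ is the adjacency matrix of a strongly regular graph with parameters $(N,k,0,\mu)$, and $G=(B-A)/\delta$ is the Gram matrix of its spectral embedding. In particular, the maximal inner product is exactly $\beta$.
\end{proof}

\section{Optimality for Kerdock codes}\label{sec:kerdock}

Throughout this section, $\alpha=1/\sqrt n$ and $\cC\subseteq S^{n-1}$ is a code with exactly $N=n(n+2)$ points and maximal inner product at most $\alpha$. We assume only $n\ge3$ until Section~\ref{subsec:antipodal}. Write $x_+=\max(x,0)$, and define
\begin{align*}
L(t)&=(\alpha-t)(\alpha+t)^2, & \kappa&=-L(1)=(1+\alpha)(1-\alpha^2),\\
f_\eta(t)&=-(t+\eta)L(t), & \varphi_\eta(w)&=\tfrac12f_\eta(2w-\alpha)=4w^2(\alpha-w)(\alpha-\eta-2w).
\end{align*}
At arguments up to $\alpha$, the polynomial $L$ is nonnegative, and so $f_\eta$ and $\varphi_\eta$ are nonincreasing in $\eta$.

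\subsection{Inequalities for the whole code}

The monic Gegenbauer polynomials of degrees $1$, $2$, and $3$ for $S^{n-1}$ are
\[
P_1(t)=t,\qquad P_2(t)=t^2-\alpha^2,\qquad P_3(t)=t^3-\frac{3t}{n+2}.
\]
By the addition formula \cite{DGS77}, $P_j(\ip xy)=\ip{\Phi_j(x)}{\Phi_j(y)}$ for certain maps $\Phi_j$ from $S^{n-1}$ to Euclidean spaces. The target of $\Phi_2$ has dimension $D=(n-1)(n+2)/2$. We have
\[
-L=cP_1+\alpha P_2+P_3,\qquad\text{where } c=\frac{2(n-1)}{n(n+2)}.
\]
Consequently, for any real weights $g_x$ on $\cC$,
\begin{equation}\label{eq:cubic}
\kappa\sum_xg_x^2-\sum_{x\ne y}g_xg_yL(\ip xy)=c|V_1|^2+\alpha|V_2|^2+|V_3|^2,
\end{equation}
where $V_j=\sum_xg_x\Phi_j(x)$.

\begin{lemma}\label{lemma:basic}
Given $\eta_x\ge0$ for each $x\in\cC$, let $\eta_{xy}=\sqrt{(\alpha+\eta_x)(\alpha+\eta_y)}-\alpha$. Then
\[
\sum_{x\ne y}f_{\eta_{xy}}(\ip xy)\ge\sum_x\big(f_0(-1)-\kappa\eta_x\big).
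\]
\end{lemma}

\begin{proof}
The matrix $M=(P_2(\ip xy))_{x,y\in\cC}$ has rank at most $D$ and trace $N(1-\alpha^2)=2D$. Thus $\tr M^2\ge(\tr M)^2/D=2N(1-\alpha^2)$. Since $P_2(t)^2=(\alpha-t)L(t)$, removing the diagonal gives
\[
\sum_{x\ne y}(\alpha-\ip xy)L(\ip xy)\ge N(1-\alpha^4)=N\big(f_0(-1)+\alpha\kappa\big).
\]
Taking $g_x=\sqrt{\alpha+\eta_x}$ in \eqref{eq:cubic} gives
\[
\sum_{x\ne y}(\alpha+\eta_{xy})L(\ip xy)\le\kappa\sum_x(\alpha+\eta_x).
\]
Now subtract the second inequality from the first.
\end{proof}

The next lemma limits how much of $\cC$ can lie in one direction. Part~(a) is due to Pfender \cite[Section~4]{P07}.

\begin{lemma}\label{lemma:caps}
Let $e$ be a unit vector, and write $v_y=\ip ey$ for $y\in\cC$.
\begin{enumerate}
\item[(a)] If $Y\subseteq\cC$ and $v_y\ge0$ for all $y\in Y$, then $\sum_{y\in Y}(v_y^2-\alpha)\le1-\alpha$.
\item[(b)] If $H=h_0+h_1P_1+h_2P_2+h_3P_3$, then
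\[
\Big(\sum_{y\in\cC}H(v_y)_+^2\Big)^{1/2}\le|h_0|\sqrt N+\sqrt{\kappa\big(h_1^2/c+h_2^2/\alpha+h_3^2\big)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $S=\sum_{y\in Y}v_y^2=\ip{e}{\sum_{y\in Y}v_yy}$. Then
\[
S^2\le\Big|\sum_{y\in Y}v_yy\Big|^2\le(1-\alpha)S+\alpha\Big(\sum_{y\in Y}v_y\Big)^2\le(1-\alpha+\alpha|Y|)S.
\]
For (b), let $g_y=H(v_y)_+$ and $|g|^2=\sum_yg_y^2$. These weights are nonnegative, so the right side of \eqref{eq:cubic} is at most $\kappa|g|^2$. Moreover,
\[
|g|^2=\sum_yg_yH(v_y)=h_0\sum_yg_y+\sum_{j=1}^3h_j\ip{\Phi_j(e)}{V_j}.
\]
The claim follows from the Cauchy-Schwarz inequality and $|\Phi_j(e)|\le1$.
\end{proof}

\subsection{Averaging over pairs}

The inner products of a pair of points with a third point can be written as $w\pm u$. Those between two pairs can be written as $\sigma+ip+jq+iju$ with $i,j=\pm1$. We bound the average of $f_\eta$ in both situations.

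\begin{lemma}\label{lemma:three}
If $w\pm u\le\alpha$, then
\[
\tfrac12\big(f_\eta(w+u)+f_\eta(w-u)\big)\le\max\big(f_\eta(w),\varphi_\eta(w)\big).
\]
\end{lemma}

\begin{proof}
The left side is a monic quadratic in $u^2$. Its values at the endpoints $u^2=0$ and $u^2=(\alpha-w)^2$ are $f_\eta(w)$ and $\varphi_\eta(w)$.
\end{proof}

\begin{lemma}\label{lemma:four}
Suppose that $t_{ij}=\sigma+ip+jq+iju\le\alpha$ for $i,j=\pm1$, and that $\sigma\le\alpha/11$. Then
\[
\sum_{i,j}f_{|\sigma|}(t_{ij})\le\sum_i\varphi_0(\sigma+ip)+\sum_j\varphi_0(\sigma+jq).
\]
\end{lemma}

\begin{proof}
Let $a=\alpha-\sigma$. After changing the signs of $p$ and $u$ if necessary, we have $u\ge0$. The hypothesis for $i=j$ says that $|p+q|\le a-u$. Expand
\[
f_{|\sigma|}(\sigma+\tau)=\tau^4+c_3\tau^3+c_2\tau^2+c_1\tau+c_0,
\]
where $c_3=\alpha+3\sigma+2\sigma_+$ and $c_2=b-a^2$ with $b=4\sigma^2+2\sigma_+(\alpha+3\sigma)\ge0$. The average of the four values $f_{|\sigma|}(t_{ij})$ is
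\begin{align*}
F(p,q,u)={}&p^4+q^4+u^4+6(p^2q^2+p^2u^2+q^2u^2)\\
&+6c_3pqu+c_2(p^2+q^2+u^2)+c_0.
\end{align*}
At the point $(p,-p,a)$, the four numbers $t_{ij}$ become $\alpha$, $\alpha$, and $2(\sigma\pm p)-\alpha$. Hence $2F(p,-p,a)=\sum_i\varphi_{|\sigma|}(\sigma+ip)$, and likewise for $q$. Since $\varphi_{|\sigma|}\le\varphi_0$ at these arguments, it is enough to show that
\[
\Delta=F(p,q,u)-\tfrac12F(p,-p,a)-\tfrac12F(q,-q,a)\le0.
\]
With $d=3a-3c_3/2$, collecting terms gives
\begin{align*}
\Delta={}&-(a^2-u^2)(u^2+b)+(p+q)^2(a+u)(3u-d)\\
&-(p-q)^2(a-u)(3u+d)-3(p^2-q^2)^2.
\end{align*}
The assumption $\sigma\le\alpha/11$ implies $d\ge a-4\sigma_+\ge0$. So only the second term can be positive, and in that case it is at most $(a^2-u^2)(a-u)(3u-d)$. The first term outweighs it, because
\begin{align*}
(a-u)(3u-d)&\le(a-u)(3u-a+4\sigma_+)\\
&=u^2+2a\sigma_++\sigma_+^2-(2u-a+\sigma_+)^2\le u^2+b.\qedhere
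\end{align*}
\end{proof}

\subsection{Antipodality}\label{subsec:antipodal}

\begin{proposition}\label{prop:antipodal}
If $n\ge64$, then $\cC=-\cC$.
\end{proposition}

We need two elementary estimates, which are proved in Appendix~\ref{app:estimates}. Define
\[
Q(z)=\frac{21}{20}+z+\frac52z^2,\qquad
\psi(w)=\begin{cases}4\alpha^2w^2&\text{if }w\ge0,\\ 4\alpha^2w^2Q(-w/\alpha)^2&\text{if }w<0,\end{cases}
\]
and
\[
\gamma(r)=f_0(-1)-f_0(2r^2-1),\qquad \ell(r)=\kappa-L(2r^2-1).
\]

\begin{lemma}\label{lemma:majorant}
If $|w|\le4\alpha/5$, then $\varphi_0(w)$, $2\varphi_{2\alpha/3}(w)$, and $2f_{2\alpha/3}(w)$ are all at most $\psi(w)$.
\end{lemma}

\begin{lemma}\label{lemma:numbers}
Let $\alpha\le1/8$.
\begin{enumerate}
\item[(a)] If $0<r\le4\alpha/5$, then $\gamma(r)-r^2\ell(r)>6.61r^2$.
\item[(b)] If $4\alpha/5<r<1/\sqrt8$, then $\gamma(r)-(\alpha+r)\ell(r)>8r^3(\alpha+r)$.
\end{enumerate}
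\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:antipodal}]
We have $\alpha\le1/8$. Call $x,x'\in\cC$ \emph{partners} if $\ip x{x'}<-3/4$. Lemma~\ref{lemma:caps}(a) with $e=-x$ shows that $x$ has at most one partner, since $2(9/16-\alpha)\ge1-\alpha$. Thus $\cC$ splits into \emph{classes}, each of which is a pair of partners or a single point with no partner.

For a pair $X=\{x,x'\}$, let $m_X=(x+x')/2$ and $r_X=|m_X|$. Then $\ip x{x'}=2r_X^2-1$ and $r_X<1/\sqrt8$. Call $X$ \emph{tight} if $r_X\le4\alpha/5$, and \emph{loose} otherwise. We apply Lemma~\ref{lemma:basic}, giving each point of a class $X$ the value
\[
\eta_X=\begin{cases}r_X^2&\text{if $X$ is a tight pair,}\\ \alpha+r_X&\text{if $X$ is a loose pair,}\\ 3/4&\text{if $X$ is a single point.}\end{cases}
\]
These values increase from one type to the next. For distinct classes $X$ and $Y$, let
\[
T(X,Y)=2\sum_{x\in X,\,y\in Y}f_{\eta_{xy}}(\ip xy).
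\]
Moving the terms that come from partners to the right side of Lemma~\ref{lemma:basic} yields
\begin{equation}\label{eq:lower}
\sum_{\{X,Y\}}T(X,Y)\ge\sum_{\text{pairs }X}2\big(\gamma(r_X)-\eta_X\ell(r_X)\big)+\sum_{\text{single }X}\frac{(1-\alpha^2)(1-7\alpha)}4.
\end{equation}

We now bound $T(X,Y)$ from above. Label the classes so that $\eta_X\le\eta_Y$, and hence $\eta_{xy}\ge\eta_X$. There are four cases.

\emph{Case 1: $X$ is single.} Then $Y$ is single too, $\eta_{xy}=3/4$, and $\ip xy\ge-3/4$. Hence $T(X,Y)\le0$.

\emph{Case 2: $X$ is loose.} For $y\in Y$, the number $w=\ip{m_X}y$ lies in $[-r_X,\alpha]$, so $f_{\eta_X}(w)\le0$. By Lemma~\ref{lemma:three},
\[
T(X,Y)\le4\sum_{y\in Y}\varphi_{\eta_X}(\ip{m_X}y)_+.
\]

\emph{Case 3: $X$ is tight and $Y$ is not.} Then $\eta_{xy}\ge\sqrt{14/5}\,\alpha-\alpha>2\alpha/3$. By Lemmas~\ref{lemma:three} and~\ref{lemma:majorant},
\[
T(X,Y)\le2\sum_{y\in Y}\psi(\ip{m_X}y).
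\]

\emph{Case 4: both classes are tight.} Write $X=\{m_X\pm d_X\}$ and $Y=\{m_Y\pm d_Y\}$. The inner products $\ip{m_X+id_X}{m_Y+jd_Y}$ have the form in Lemma~\ref{lemma:four}, with $\sigma=\ip{m_X}{m_Y}$. The numbers $\sigma\pm q$ are the values $\ip{m_X}y$ for $y\in Y$, and the numbers $\sigma\pm p$ are the values $\ip{m_Y}x$ for $x\in X$. We have $|\sigma|\le r_Xr_Y\le2\alpha/25<\alpha/11$, and $\eta_{xy}\ge r_Xr_Y$ by the Cauchy-Schwarz inequality. By Lemmas~\ref{lemma:four} and~\ref{lemma:majorant},
\[
T(X,Y)\le2\sum_{y\in Y}\psi(\ip{m_X}y)+2\sum_{x\in X}\psi(\ip{m_Y}x).
\]

Adding these bounds gives
\begin{equation}\label{eq:upper}
\sum_{\{X,Y\}}T(X,Y)\le4\sum_{\text{loose }X}\,\sum_{y\notin X}\varphi_{\eta_X}(\ip{m_X}y)_++2\sum_{\text{tight }X}\,\sum_{y\notin X}\psi(\ip{m_X}y).
\end{equation}
A pair with $r_X=0$ contributes zero to the right sides of both \eqref{eq:lower} and \eqref{eq:upper}. We claim that every other class contributes strictly more to \eqref{eq:lower} than to \eqref{eq:upper}. Then no other class can exist, and the proposition follows.

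For single points the claim holds because $\alpha<1/7$. For a pair $X$ with $r=r_X>0$, put $e=-m_X/r$ and $v_y=\ip ey$, so that $\ip{m_X}y=-rv_y$.

Suppose $X$ is loose. For $v=v_y$ with $y\notin X$, we have $\alpha+rv\ge0$ and
\[
\varphi_{\alpha+r}(-rv)=4r^3v^2(\alpha+rv)(2v-1).
\]
This is positive only if $v>1/2$, and then it is at most $4r^3(\alpha+r)v^4$. For such $v$,
\[
(v^2-\alpha)-(1-\alpha)v^4=(1-v^2)\big((1-\alpha)v^2-\alpha\big)\ge0,
\]
so Lemma~\ref{lemma:caps}(a) gives $\sum_{v_y>1/2}v_y^4\le1$. Thus $X$ contributes at most $16r^3(\alpha+r)$ to \eqref{eq:upper}, and the claim follows from Lemma~\ref{lemma:numbers}(b).

Suppose instead that $X$ is tight. Then
\[
\psi(-rv)\le4\alpha^2r^2\big((-v)_+^2+H(v)_+^2\big),
\]
where
\[
H(v)=vQ(4v/5)=\frac45\alpha^2+\Big(\frac{21}{20}+\frac{24}{5(n+2)}\Big)P_1(v)+\frac45P_2(v)+\frac85P_3(v).
\]
The coefficient of $P_1$ is less than $9/8$, and
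\[
\kappa<\frac98,\qquad\frac{\alpha^2\kappa}c=\frac{(1+\alpha)(1+2\alpha^2)}2\le\frac{297}{512},\qquad\alpha^3\sqrt N=\alpha\sqrt{1+2\alpha^2}<0.127.
\]
Lemma~\ref{lemma:caps}(b), applied to $-P_1$ and to $H$, gives $\alpha^2\sum_y(-v_y)_+^2<0.581$ and
\[
\alpha\Big(\sum_yH(v_y)_+^2\Big)^{1/2}\le\frac45\cdot0.127+\sqrt{\frac{81}{64}\cdot\frac{297}{512}+\frac98\Big(\frac2{25}+\frac1{25}\Big)}<1.035.
\]
Therefore $\sum_y\psi(-rv_y)\le4(0.581+1.035^2)r^2<6.61r^2$, and the claim follows from Lemma~\ref{lemma:numbers}(a).
\end{proof}

\subsection{The antipodal case}

The remaining step is known \cite[Proposition~3.12]{CCKS97}. We include a proof because it is short in our notation.

\begin{lemma}\label{lemma:bases}
If $\cC=-\cC$, then $\cC$ is a union of $n/2+1$ mutually unbiased cross polytopes.
\end{lemma}

\begin{proof}
All inner products other than $\pm1$ lie in $[-\alpha,\alpha]$. Take every $\eta_x=0$ in Lemma~\ref{lemma:basic}. The terms with $y=-x$ add up to the right side, and the other terms group into sums $f_0(t)+f_0(-t)=2t^2(t^2-\alpha^2)\le0$. Hence all the inner products are $0$, $\pm\alpha$, or $\pm1$, and the lemma holds with equality. By \eqref{eq:cubic}, equality forces $\sum_y\Phi_2(y)=0$. Thus $\sum_yP_2(\ip xy)=0$ for each $x$, which says that $x$ is orthogonal to exactly $2(n-1)$ points of $\cC$.

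Consider the graph on the $N/2$ lines spanned by points of $\cC$, in which orthogonal lines are adjacent. It is $(n-1)$-regular. Its Laplacian is $n$ times the Gram matrix of the vectors $\Phi_2(x)$, one for each line, and so has rank at most $D$. The graph therefore has at least $N/2-D=n/2+1$ components. Each has at least $n$ vertices, and there are $n(n/2+1)$ vertices in total, so each component consists of $n$ mutually orthogonal lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:kerdock}]
A code with more than $n(n+2)$ points has a subset of size $n(n+2)$ that is not antipodal, contrary to Proposition~\ref{prop:antipodal}. The case of equality follows from that proposition and Lemma~\ref{lemma:bases}.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

The passage from Theorems~\ref{theorem:graphs} and~\ref{theorem:kerdock} to uniqueness follows \cite[Section~5]{CdLL24}. It uses two earlier classification results.
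\begin{enumerate}
\item Up to isomorphism, there is exactly one strongly regular graph with each of the parameter sets $(50,7,0,1)$, $(56,10,0,2)$, and $(77,16,0,4)$ \cite{HS60,G69,B83}.
\item Suppose a binary code of length $64$ has $4096$ words, and each word has $1984$, $126$, $1984$, and $1$ others at distances $28$, $32$, $36$, and $64$, respectively. Then it is obtained from the Kerdock code by a translation and a permutation of coordinates \cite[Theorem~1]{P15}. This result rests on a computer enumeration.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Optimality follows from Theorems~\ref{theorem:graphs} and~\ref{theorem:kerdock}. Uniqueness for the first three codes follows from Theorem~\ref{theorem:graphs} and~(1).

By Theorem~\ref{theorem:kerdock}, an optimal $4224$-point code in $\R^{64}$ consists of $33$ mutually unbiased cross polytopes. Choose coordinates in which one of them is $\{\pm e_1,\dots,\pm e_{64}\}$. The other $4096$ points have all entries $\pm1/8$, so their signs form a binary code, in which inner product $t$ corresponds to distance $32(1-t)$. Within its own cross polytope, a word has one word at distance $64$ and $126$ at distance $32$. Each of the other $31$ cross polytopes supplies $64$ words at distance $28$ and $64$ at distance $36$. Thus (2) applies. Translations and coordinate permutations act on $\R^{64}$ as isometries preserving $\{\pm e_1,\dots,\pm e_{64}\}$, so the code is isometric to the Kerdock spherical code.
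\end{proof}

\section{Sixteen dimensions}\label{sec:sixteen}

The proof of Proposition~\ref{prop:antipodal} breaks down for $\alpha=1/4$. For example, the factor $1-7\alpha$ in \eqref{eq:lower} becomes negative. We can treat this dimension under an extra hypothesis. A code is a \emph{$4$-design} if averaging over it and averaging over the sphere agree on polynomials of degree at most $4$. The Nordstrom-Robinson spherical code has this property.

\begin{proposition}\label{prop:sixteen}
Up to isometry, the Nordstrom-Robinson spherical code is the only $288$-point $4$-design in $S^{15}$ with maximal inner product at most $1/4$.
\end{proposition}

\begin{proof}
Let $\cC$ be such a design, and keep the notation of Section~\ref{sec:kerdock}. Odd polynomials of degree at most $3$ sum to zero over $\cC$, and for orthogonal vectors $d$ and $m$,
\[
\sum_y\ip dy^2=18|d|^2,\qquad\sum_y\ip dy^4=3|d|^4,\qquad\sum_y\ip dy^2\ip my^2=|d|^2|m|^2.
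\]
For each $x\in\cC$, these formulas give
\[
\sum_{y\ne x}L(\ip xy)=\frac{75}{64}\qquad\text{and}\qquad\sum_{y\ne x}\ip xyL(\ip xy)=-\frac{45}{64}.
\]
The weights $L(\ip xy)$ are nonnegative, so some $x'\in\cC$ has $\ip x{x'}\le-3/5$. Let $m=(x+x')/2$, $d=(x-x')/2$, and $r=|m|$, so that $r^2\le1/5$. The polynomial
\[
\big(\tfrac14-\ip xy\big)\big(\tfrac14-\ip{x'}y\big)\ip dy^2=\Big(\big(\tfrac14-\ip my\big)^2-\ip dy^2\Big)\ip dy^2
\]
is nonnegative for $y\in\cC\setminus\{x,x'\}$. Its sum over $\cC$ is $(1-r^2)(4r^2-15/8)$, and its value at each of $x$ and $x'$ is $-\frac34(\frac54-2r^2)(1-r^2)^2$. Subtracting these two values leaves
\[
r^2(1-r^2)\big(3r^2-\tfrac78\big)\ge0,
\]
and hence $r=0$. Thus $\cC$ is antipodal, and Lemma~\ref{lemma:bases} splits it into nine mutually unbiased cross polytopes. As in Section~\ref{sec:uniqueness}, we obtain a binary code of length $16$ with $256$ words and minimal distance $6$. Snover \cite{S73} proved that every such code is equivalent to the Nordstrom-Robinson code under translation and permutation of coordinates.
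\end{proof}

We do not know a short argument that removes the design hypothesis.

\appendix
\section{Elementary estimates}\label{app:estimates}

\begin{proof}[Proof of Lemma~\ref{lemma:majorant}]
For $w\ge0$, the three quantities are at most $4\alpha^2w^2$, $8\alpha^2w^2/3$, and $0$. For $w=-\alpha z$ with $0<z\le4/5$, they equal $4\alpha^2w^2$ times
\[
(1+z)(1+2z),\qquad(1+z)(2/3+4z),\qquad\frac{(z-2/3)(1+z)(1-z)^2}{2z^2}.
\]
The third expression is at most $1$, because $0\le(1+z)(1-z)^2\le1$ and $z-2/3\le2z^2$. By the arithmetic-geometric mean inequality, the square roots of the first two are at most
\[
1+\frac{3z}2\qquad\text{and}\qquad\frac12\Big(\frac65(1+z)+\frac56\Big(\frac23+4z\Big)\Big)=\frac{79}{90}+\frac{34z}{15}.
\]
Subtracting these from $Q(z)$ leaves $\frac1{20}-\frac12z+\frac52z^2$ and $\frac{31}{180}-\frac{19}{15}z+\frac52z^2$. Both have negative discriminant and are therefore positive.
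\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:numbers}]
With $s=1-2r^2\in(3/4,1)$,
\begin{align*}
\gamma&=(1-s^4)-\alpha(1-s^3)-\alpha^2(1-s^2)+\alpha^3(1-s),\\
\ell&=(1-s^3)+\alpha(1+s^2)-\alpha^2(1-s)-2\alpha^3.
\end{align*}
For fixed $r$ and $0<\alpha\le1/8$, the quantity $\gamma$ decreases with $\alpha$, while $\ell$ is positive and increases. At $\alpha=1/8$,
\begin{equation}\label{eq:eighth}
\gamma=\frac{1841}{256}r^2-\frac{359}{16}r^4+31r^6-16r^8,\qquad\ell=\frac{63}{256}+\frac{175}{32}r^2-\frac{23}2r^4+8r^6.
\end{equation}

First suppose $r\le1/10$. Then $\gamma>6.96r^2$ and $\ell<0.31$, which proves (a). For (b), expanding in $r$ gives
\[
\ell\le2\alpha-2\alpha^3+(6-4\alpha)r^2.
\]
This bound increases with $\alpha$, and $\alpha<5r/4\le1/8$. Hence
\[
(\alpha+r)(\ell+8r^3)\le\frac94r^2\Big(\frac52+6r-\frac{29}{32}r^2\Big)\le\frac94\cdot3.091\,r^2<6.96r^2<\gamma.
\]

It remains to prove (b) for $1/10\le r<1/\sqrt8$. By monotonicity we may take $\alpha=1/8$. Then \eqref{eq:eighth} gives
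\[
\gamma-(\alpha+r)(\ell+8r^3)=r^2E(r)+r^6(30-8r-16r^2),
\]
where
\[
E(r)=\frac{833}{128}-\frac{63}{2048r^2}-\frac{63}{256r}-\frac{207}{32}r-29r^2+\frac{23}2r^3.
\]
The factor $30-8r-16r^2$ is positive on our interval. The function $E$ is concave there, with $E(1/10)>0.04$ and $E(1/\sqrt8)>0.16$, so it is positive as well.
\end{proof}

\end{document}
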